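\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator\clo{cl}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}

\title{A short proof of the characterization of elementary split matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\'erczi, Kir\'aly, Schwarcz, Yamaguchi and Yokoi showed that one class of matroids, the elementary split matroids, can be described in four ways: by a hypergraph, by the excluded minor $U_{0,1}\oplus U_{1,2}\oplus U_{1,1}$, by cyclic flats, and by splits of the hypersimplex.

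We give a short, self-contained proof of this theorem. Both the hypergraph condition and the polyhedral condition place the non-bases in pairwise disjoint caps of the hypersimplex, and a look at five vertices of the hypersimplex shows that this is impossible when the minor is present. The proof needs neither the rank formula and closure properties of the class, nor the combinatorial criteria for flacets and compatible splits, nor any structure theorem for connected matroids.
\end{abstract}

\section{Introduction}

Split matroids come from the work of Joswig and Schr\"oter~\cite{JS} on tropical linear spaces. We begin with their polyhedral definition.

Let $M$ be a matroid of rank $r$ on a finite set $S$, with rank function $r_M$. For $x\in\bR^S$ and $X\subseteq S$, write $x(X)=\sum_{e\in X}x_e$. The \textbf{base polytope} $P(M)$ is the convex hull of the characteristic vectors of the bases. It lies in the \textbf{hypersimplex}
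\[
\Delta=\{x\in[0,1]^S\mid x(S)=r\}.
\]
A flat $F$ \textbf{defines} the face in which $P(M)$ meets the hyperplane $x(F)=r_M(F)$. A \textbf{flacet} is a flat that defines a facet and is minimal among the flats defining that facet. It is a \textbf{split flacet} if its hyperplane cuts $\Delta$ into two pieces of full dimension without creating new vertices. Finally, $M$ is a \textbf{split matroid} if the hyperplanes of two distinct split flacets never meet in the relative interior of $\operatorname{aff}(P(M))\cap[0,1]^S$.

Our aim is a simpler proof of the theorem that translates this definition into combinatorial terms.

\paragraph{Previous work.}
Joswig and Schr\"oter reduced the study of split matroids to the connected case. There, using results of Herrmann and Joswig~\cite{HJ}, they expressed the condition on two split flacets $F$ and $G$ as the inequality $|F\cap G|+r\le r_M(F)+r_M(G)$ \cite[Proposition~14]{JS}. Cameron and Mayhew~\cite{CM} determined the five excluded minors of the class.

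B\'erczi, Kir\'aly, Schwarcz, Yamaguchi and Yokoi~\cite{BKSYY} turned this inequality into the definition of elementary split matroids. Their main theorem \cite[Theorem~11]{BKSYY} characterizes these matroids by one excluded minor, by their cyclic flats, and as the connected split matroids together with the direct sums of two uniform matroids. Ferroni and Schr\"oter~\cite{FeS} added a characterization by relaxations, and the hypergraph description has become a common way of working with split matroids; see for instance \cite{BZ,GX}.

The proof in~\cite{BKSYY} is the only proof of the full equivalence that we know of. It first establishes a rank formula, a non-redundant form of the hypergraph, and closure under duality and minors. It then invokes the cyclic flat axioms~\cite{BM}, a theorem of Gershkoff and Oxley~\cite{GO} by which every connected non-uniform matroid has a rank-$2$ wheel as a minor, the description of flacets and split flacets in terms of connectivity and circuits, and the criterion of Joswig and Schr\"oter quoted above.

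\paragraph{Our results.}
We prove the whole theorem (Theorem~\ref{thm:main}) without any of these ingredients. Beyond textbook facts on matroids and polytopes, we use only Edmonds' inequality description of $P(M)$ and the dimension of $P(M)$, and these serve only to read the definition of a split matroid.

Two observations account for the savings. The first is that a matroid whose non-bases are cut off from $\Delta$ by pairwise disjoint caps cannot have the forbidden minor (Lemma~\ref{lem:five}). This treats the hypergraph condition and the polyhedral condition at once, and no hypergraph has to be followed through a contraction. The second is that, in the absence of the minor, contracting any dependent flat leaves a uniform matroid. This treats nested cyclic flats, loops and coloops at once.

Several ideas are borrowed. The second observation comes from applying, to an arbitrary dependent flat, the construction by which \cite{BKSYY} obtains the minor from two nested cyclic flats. The derivation of \eqref{eq:tight} by submodularity is the one in \cite[Proposition~14]{JS}. The disjointness of the caps of a connected split matroid is noted in \cite[Section~5]{KS}, where it is deduced from \cite{BKSYY,JS} by the computation \eqref{eq:sum}; we obtain it directly from the definition. Lastly, the adjacency argument in Lemma~\ref{lem:five} extends the familiar fact that the non-bases of a sparse paving matroid form a stable set in the Johnson graph, see~\cite{BPP}.

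\medskip

Section~\ref{sec:pre} fixes terminology and unpacks the polyhedral definition. Caps are the subject of Section~\ref{sec:caps}, and the theorem is proved in Section~\ref{sec:minor}. Section~\ref{sec:app} records some consequences.

\section{Preliminaries}
\label{sec:pre}

Our terminology follows Oxley~\cite{Oxley}. We write $X+e$ and $X-e$ for adding and removing one element, and $\clo(X)$ for the closure of $X$. A set is \textbf{cyclic} if it is a union of circuits. A flat is \textbf{proper} if it has positive rank and differs from $S$. A \textbf{clutter} is a family in which no member contains another. The uniform matroids $U_{0,n}$ and $U_{n,n}$ are the \textbf{rank-$0$} and the \textbf{free} matroids; as in~\cite{BKSYY}, $n=0$ is allowed. Throughout,
\[
N=U_{0,1}\oplus U_{1,2}\oplus U_{1,1}
\]
is the self-dual matroid of rank $2$ formed by a loop, a parallel pair and a coloop.

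We use three textbook facts. A matroid is uniform if and only if all of its circuits are spanning. The closure of a cyclic set is cyclic. Every minor of $M$ can be written as $M/X\backslash Y$ with $X$ independent and $Y$ coindependent \cite[Lemma~3.3.2]{Oxley}.

By Edmonds~\cite{Edmonds}, $P(M)$ consists of the points $x\in\Delta$ with $x(F)\le r_M(F)$ for every flat $F$. If $M$ is connected and $|S|\ge2$, then $P(M)$ and $\Delta$ both have dimension $|S|-1$ \cite[Proposition~2.4]{FS}. Such a matroid is therefore split if and only if the hyperplanes of two distinct split flacets never meet in
\[
\Delta^\circ=\{x\in\Delta\mid 0<x_e<1\ \text{for all } e\in S\}.
\]

\begin{prop}\label{prop:facets}
Let $M$ be connected with $|S|\ge 2$.
\begin{enumerate}[label=(\alph*)]\itemsep0em
\item $P(M)=\{x\in\Delta\mid x(F)\le r_M(F)\ \text{for every split flacet } F\}$.
\item For every split flacet $F$, some point $p_F\in\Delta^\circ$ lies on the facet defined by $F$ and on no other facet of $P(M)$.
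\end{enumerate}
\end{prop}

\begin{proof}
(a) By Edmonds' theorem, every facet inequality of $P(M)$ that is not valid on all of $\Delta$ has the form $x(F)\le r_M(F)$ for a flacet $F$. Its hyperplane has points of $\Delta$ strictly on both sides. It creates no new vertices, since $x(F)$ is integral at the vertices of $\Delta$ and changes by at most $1$ along an edge. So $F$ is a split flacet.

(b) Take $p_F$ in the relative interior of the facet. If it met one of the bounds $0\le x_e\le 1$ with equality, then so would the whole facet, and the hyperplane of $F$ would support $\Delta$ instead of cutting it.
\end{proof}

\section{Hypergraphs and caps}
\label{sec:caps}

Following~\cite{BKSYY}, a matroid $M$ on $S$ is an \textbf{elementary split matroid} if there are sets $H_1,\dots,H_q\subseteq S$ (possibly $q=0$) and non-negative integers $k\le |S|$ and $r_1,\dots,r_q$ such that
\begin{equation}
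|H_i\cap H_j|\le r_i+r_j-k\quad\text{for } i\ne j, \tag{H}\label{eq:H}
\end{equation}
and a set $X$ is independent exactly when $|X|\le k$ and $|X\cap H_i|\le r_i$ for all $i$. The rank $r$ of $M$ is then at most $k$, and lowering $k$ to $r$ preserves both requirements. Hence we always take $k=r$. For example, a direct sum of two uniform matroids is elementary split: take the ground sets and the ranks of the two summands.

A \textbf{cap} is a set of the form $K(H,t)=\{x\in\Delta\mid x(H)>t\}$, where $H\subseteq S$ and $t$ is an integer. We identify the $r$-element subsets of $S$ with the vertices of $\Delta$, and call those that are not bases \textbf{non-bases}. A \textbf{cap system} for $M$ is a family of pairwise disjoint caps whose union contains every non-basis and no basis. We will twice use that
\begin{equation}
x(F)+x(G)=x(F\cap G)+x(F\cup G)\le |F\cap G|+r\quad\text{for $x\in\Delta$ and $F,G\subseteq S$.}\label{eq:sum}
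\end{equation}

\begin{lem}\label{lem:caps}
Every elementary split matroid and every connected split matroid has a cap system.
\end{lem}

\begin{proof}
For an elementary split matroid, take the caps $K(H_i,r_i)$. They are pairwise disjoint, because \eqref{eq:sum} and \eqref{eq:H} give $x(H_i)+x(H_j)\le r_i+r_j$ for all $x\in\Delta$ and $i\neq j$.

Let $M$ be a connected split matroid. We may assume $|S|\ge2$, as otherwise there are no non-bases. Take the caps $K(F,r_M(F))$ of the split flacets, one for each facet that they define. By Proposition~\ref{prop:facets}(a), their union is $\Delta\setminus P(M)$. Suppose that a point $y$ lies in two of them, say those of $F$ and $G$. The affine map
\[
x\longmapsto\bigl(x(F)-r_M(F),\ x(G)-r_M(G)\bigr)
\]
sends $y$, $p_F$ and $p_G$ to vectors with signs $(+,+)$, $(0,-)$ and $(-,0)$. So it vanishes at a convex combination of these three points with positive weights. That point lies in $\Delta^\circ$ and on both hyperplanes, which is impossible as $M$ is split.
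\end{proof}

The next lemma is the heart of the proof.

\begin{lem}\label{lem:five}
A matroid with a cap system has no $N$-minor.
\end{lem}

\begin{proof}
Let $B$ and $B'$ be $r$-element sets that differ by a single exchange. If $B\in K(H,t)$, then $|B\cap H|\ge t+1$ and $|B'\cap H|\ge t$, so the midpoint of $B$ and $B'$ also lies in $K(H,t)$. As the caps are disjoint, \emph{two non-bases that differ by a single exchange lie in the same cap.}

Suppose that $M/X\backslash Y\cong N$ with $X$ independent and $Y$ coindependent, so that $|X|=r-2$. Let $a$ be the loop, $\{b,c\}$ the parallel pair and $d$ the coloop of this minor, and write $B_{uv}=X+u+v$. Then $B_{bd}$ and $B_{cd}$ are bases of $M$, whereas $B_{ad}$, $B_{ab}$ and $B_{bc}$ are non-bases. Consecutive sets among the last three differ by a single exchange, so all three lie in one cap $K(H,t)$. Now
\begin{align*}
|B_{ad}\cap H|>t\ge |B_{bd}\cap H| &\quad\text{forces}\quad b\notin H,\\
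|B_{bc}\cap H|>t\ge |B_{cd}\cap H| &\quad\text{forces}\quad b\in H,
\end{align*}
a contradiction.
\end{proof}

\section{Excluded-minor characterization}
\label{sec:minor}

We can now prove the theorem of B\'erczi, Kir\'aly, Schwarcz, Yamaguchi and Yokoi.

\begin{thm}[{\cite[Theorem~11]{BKSYY}}]\label{thm:main}
For every matroid $M$, these four conditions are equivalent.
\begin{enumerate}[label=(\roman*)]\itemsep0em
\item $M$ is elementary split.
\item No minor of $M$ is isomorphic to $N=U_{0,1}\oplus U_{1,2}\oplus U_{1,1}$.
\item Either $M$ has no loops and no coloops and its proper cyclic flats form a clutter, or $M$ is the direct sum of a uniform matroid and a matroid that has rank $0$ or is free.
\item Either $M$ is connected and split, or $M$ is the direct sum of two uniform matroids.
\end{enumerate}
\end{thm}

\begin{proof}
(i) or (iv) $\Rightarrow$ (ii). A direct sum of two uniform matroids is elementary split, so Lemmas~\ref{lem:caps} and~\ref{lem:five} apply in every case.

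\medskip
\noindent (ii) $\Rightarrow$ (iii). We claim that
\begin{equation}
\text{$M/F$ is uniform for every dependent flat $F$.}\label{eq:unif}
\end{equation}
Otherwise $M/F$ has a circuit $D$ and an element $d$ not spanned by $D$. Here $|D|\ge2$, since $F$ is a flat. Restricting $M/F$ to $D+d$ and contracting all but two elements of $D$ gives $U_{1,2}\oplus U_{1,1}$. But if $a$ belongs to a circuit of $M|F$, then $M/(F-a)\cong U_{0,1}\oplus M/F$. So $M$ has an $N$-minor, and the claim follows.

If $M$ has loops, they form a dependent flat $L$, and $M=M|L\oplus M/L$ is the sum of a rank-$0$ matroid and a uniform matroid. If $M$ has coloops, apply this to $M^*$, which satisfies (ii) as $N$ is self-dual. Finally, if $F\subsetneq G$ were proper cyclic flats, then $F$ would be dependent, and $G-F$ would be a dependent non-spanning set of $M/F$, contrary to \eqref{eq:unif}.

\medskip
\noindent (iii) $\Rightarrow$ (i) and (iv). A direct sum of two uniform matroids satisfies both (i) and (iv). So we may assume that $S\neq\emptyset$, that $M$ has no loops or coloops, and that the family $\cZ$ of proper cyclic flats is a clutter. The closure of a non-spanning circuit belongs to $\cZ$. Hence \emph{every circuit contained in a member of $\cZ$ spans that member.} In particular, for distinct $F,G\in\cZ$, the set $F\cap G$ contains no circuit. Moreover, $\clo(F\cup G)$ is a cyclic flat containing both $F$ and $G$, so it is $S$. Submodularity now gives
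\begin{equation}
|F\cap G|+r=r_M(F\cap G)+r_M(F\cup G)\le r_M(F)+r_M(G).\label{eq:tight}
\end{equation}

For (i), take the members of $\cZ$, with their ranks, as the sets $H_i$ and the numbers $r_i$. Then \eqref{eq:H} is \eqref{eq:tight}, and independent sets obey all the bounds. A dependent set $X$ with $|X|\le r$ contains a non-spanning circuit $C$, and violates the bound of $\clo(C)\in\cZ$.

For (iv), suppose first that $M=M|S_1\oplus M|S_2$ with $S_1,S_2\ne\emptyset$. As there are no loops or coloops, $S_1,S_2\in\cZ$. So every circuit of $M|S_i$ spans $S_i$, and both summands are uniform.

Now suppose that $M$ is connected. Every split flacet $F$ belongs to $\cZ$. Indeed, $F\neq\emptyset,S$, and $F$ is cyclic because
\[
r_M(F-e)\ge p_F(F-e)>p_F(F)-1=r_M(F)-1\quad\text{for all } e\in F.
\]
If the hyperplanes of distinct split flacets $F$ and $G$ met at some $x\in\Delta^\circ$, then \eqref{eq:tight} would force equality in \eqref{eq:sum}. As $0<x_e<1$ for all $e$, this means that $F\cap G=\emptyset$, $F\cup G=S$ and $r_M(F)+r_M(G)=r$, contrary to connectivity. Thus $M$ is split.
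\end{proof}

\section{Applications}
\label{sec:app}

The closure properties of the class are an input to the proof in~\cite{BKSYY}. Here they come out as a consequence.

\begin{cor}[{\cite[Theorem~8]{BKSYY}}]
All minors and truncations of an elementary split matroid, as well as its dual, are elementary split.
\end{cor}

\begin{proof}
Condition (ii) passes to minors, and to the dual since $N^*\cong N$. A truncation only lowers $k$ in the definition, which preserves \eqref{eq:H}.
\end{proof}

Each of the two observations behind the proof also characterizes the class, with no exceptions for loops, coloops or disconnected matroids.

\begin{cor}
A matroid $M$ is elementary split if and only if it has a cap system, and if and only if $M/F$ is uniform for every dependent flat $F$.
\end{cor}

\begin{proof}
The first equivalence follows from Lemmas~\ref{lem:caps} and~\ref{lem:five} and Theorem~\ref{thm:main}. For the second, we have seen that (ii) implies \eqref{eq:unif}. Conversely, if $M/X\backslash Y\cong N$, then the flat $\clo(X)$ contains $X$ and the loop of this minor, so it is dependent. The matroid $M/\clo(X)$ has $U_{1,2}\oplus U_{1,1}$ as a restriction, so it is not uniform.
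\end{proof}

\end{document}
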